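\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}
\begin{document}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gs}{\mathcal{G}^s}
\newcommand{\im}{\mathrm{Im}\,}

\title{Optimal rate of approach to quasiperiodicity in driven overdamped systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric overdamped system driven at two incommensurate frequencies carries no current in the infinite-time limit, but it may do so over a finite observation time $T$. We bound this current for a deterministic particle in an arbitrary periodic force field of analytic or Gevrey regularity, for all frequency ratios, amplitudes and initial conditions. The bound is expressed through the rational approximations of the ratio, and for Diophantine ratios it decays as $\exp(-c\sqrt{\ln T})$. We then prove that this law is optimal, up to the value of $c$, in every Gevrey class of index $s>2$. For the golden ratio, and for almost every other ratio, there is a symmetric system in which every trajectory carries a current of at least $\exp(-C\sqrt{\ln T})$ at arbitrarily large times. Symmetry and poor rational approximability therefore do not guarantee a current of order $1/T$, or any power-law decay.
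\end{abstract}

\maketitle

\paragraph*{Introduction.--}
A nonlinear system can detect whether the ratio of two driving frequencies is rational. A particle in a symmetric periodic potential may drift when it is, whereas the mean velocity vanishes when it is not \cite{np,gdr}. A measurement, however, lasts a finite time $T$, so one needs to know how fast the quasiperiodic value is reached.

Cubero, Casado-Pascual and Renzoni \cite{ccr} showed that an irrational ratio close to a fraction $p/q$ can produce the current of that fraction for a long time. They identified quasiperiodic behavior with a current of order $1/T$, and concluded from symmetry alone that it is guaranteed for ratios with bad rational approximations. Their argument rests on an asymptotic formula for $T\to\infty$ at fixed $p/q$ \cite{cas}, later extended to quantum systems \cite{cr}. That formula does not control the error when $q$ grows with $T$, as it must at a fixed irrational ratio.

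Rigorous work has left this question open. The finite-time current converges uniformly \cite{her83}, and its average over the driving phase has an error $O(1/T)$ \cite{sfgp}, but single trajectories need not obey that estimate \cite{js}. Power-law rates are known when the force is independent of position, so that the current is an ordinary ergodic average \cite{tzz}. For general nonlinear forces, the closest estimates known to us concern fixed or slowly varying parameters and are logarithmic \cite{im,ni,gk}. They allow for exponential sensitivity, which in the present problem yields only $1/\ln T$, even for the golden ratio.

In this work we determine the system-independent law. We first show that the total variation of the displacement with the driving phase grows only quasipolynomially in time. This gives a bound on the current for every frequency ratio. We then construct systems that attain the bound, including at the most irrational ratios.

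\paragraph*{Model system, symmetries, and main results.--}
We take the spatial period and $2\pi/\omega_1$ as units, put $\alpha=\omega_2/\omega_1$, and consider
\begin{equation}
\dot x=f(x,t,\alpha t+\theta),
\label{model}
\end{equation}
where $f(x,\psi_1,\psi_2)$ has period one in each argument. This includes the rocked systems $f=-U'(x)+\Phi(\psi_1,\psi_2)$ of Ref.~\cite{ccr}, as well as modulated potentials. We assume that $f$ belongs to the Gevrey class $\Gs$ for some $s\ge1$: its derivatives of order $j$ are bounded by $C^{j+1}j!^s$. The case $s=1$ is that of analytic forces. The system is \emph{symmetric} if
\begin{equation}
f(-x,\psi_1+d_1,\psi_2+d_2)=-f(x,\psi_1,\psi_2)
\label{sym}
\end{equation}
for $(d_1,d_2)=(\frac12,\frac12)$, $(\frac12,0)$ or $(0,\frac12)$. These are the three cases of Ref.~\cite{ccr}.

The finite-time current is $v_T=[x(T)-x(0)]/T$. For irrational $\alpha$ it tends to a limit $v$ independent of $\theta$ and $x(0)$ \cite{her83}. We measure the irrationality accessible in time $T$ by
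\begin{equation}
Q(T)=\max_{p/q}\ \min(q,\,T/q),
\label{Q}
\end{equation}
where $p/q$ runs over the reduced fractions with $q^2|\alpha-p/q|\le1$. Thus $Q$ is large when a good periodic approximation of high order has completed many periods.

\emph{Theorem 1.} Let $f\in\Gs$ with $s\ge1$. There is a constant $C$, depending only on $f$ and $s$, such that
\begin{equation}
|v_T-v|\le C e^{-c_s\sqrt{\ln Q(T)}},\qquad c_s^2=\frac{\ln2}{2s+5},
\label{upper}
\end{equation}
for all irrational $\alpha$, all $\theta$ and $x(0)$, and all $T\ge1$. If $f$ is symmetric, then (\ref{upper}) holds with $v$ replaced by zero for every real $\alpha$.

For a Diophantine ratio the continued-fraction denominators satisfy $\ln q_{k+1}=O(\ln q_k)$. Choosing $q_k\le\sqrt T<q_{k+1}$ shows that (\ref{upper}) then decays as $\exp(-c\sqrt{\ln T})$. For $\alpha=p/q$, letting $T\to\infty$ bounds the resonant currents of any symmetric system by $C\exp(-c_s\sqrt{\ln q})$.

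Write $\{\xi\}$ for the fractional part of $\xi$ and $\|\xi\|$ for its distance to the integers. The ratio $\alpha$ is of \emph{Roth type} if $\|j\alpha\|\ge c_\eta j^{-1-\eta}$ for all $j\ge1$ and every $\eta>0$. This holds for almost all numbers and all algebraic irrationals \cite{roth}, in particular for the golden ratio.

\emph{Theorem 2.} Let $s>2$ and let $\alpha$ be of Roth type. There are a symmetric $f\in\Gs$ and a constant $C$ such that, for every $\theta$ and $x(0)$,
\begin{equation}
|v_T|\ge e^{-C\sqrt{\ln T}}
\label{lower}
\end{equation}
along a sequence of times $T\to\infty$.

In the proofs, $C$ and $c$ are positive constants that may change from line to line. They never depend on the scales $n$ and $K$.

\paragraph*{Sensitivity to the driving phase.--}
Fix an integer $n\ge2$. We show that the position at time $n$ of the trajectory with $x(0)=0$ differs by at most one from a smooth periodic function $u(\theta)$ whose total variation obeys
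\begin{equation}
V_n=\int_0^1|u'(\theta)|\,d\theta\le C\exp\left(c_s^{-2}\ln^2n\right),
\label{var}
\end{equation}
uniformly in $\alpha$. The idea is to count the phases at which a forward and a backward trajectory meet halfway. A similar halving underlies Gusfield's $n^{O(\ln n)}$ bound for parametric shortest paths (see Ref.~\cite{gr}). The counting uses a cutoff argument of Chern--Levine--Nirenberg type \cite{cln}.

The Fourier coefficients of $f$ in $(x,\psi_2)$ are bounded by $C\exp(-c|k|^{1/s})$. We discard those with $|k|>C_1n^s$. For large $C_1$, Gronwall's inequality shows that this changes $x(n)$ by at most one. Let $u(\theta)$ be the resulting position.

The truncated force is real on the real domain. Together with its first derivatives in $x$ and $\theta$, it is bounded independently of $n$ for $|\im x|,|\im\theta|\le n^{-s}$. Imaginary parts therefore grow by at most a constant factor per unit time. With $h=cn^{-s}\le1$, the unit-time maps $x_j\mapsto x_{j\pm1}$ are holomorphic and uniformly Lipschitz in $(\theta,x_j)$ for $|\im\theta|,|\im x_j|<h$, and have bounded displacement. We only use integer times in $[0,n]$. Orbits that stay in the strip then depend on $\theta$, and on their position at any one time, with Lipschitz constant $\Lambda=e^{Cn}$.

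Consider the orbit with $x_i=y\in\mathbb C$. For $a\le h$, let $\Omega_a(i,j,y)$ be the open set of $\theta\in\mathbb C/\mathbb Z$ such that $|\im\theta|<a$ and $|\im x_l|<a$ for all $l$ between $i$ and $j$ inclusive. Either order of $i$ and $j$ is allowed. Define
\begin{equation}
E(m,a)=1+\sup_{|i-j|\le m,\ y}\int_{\Omega_a(i,j,y)}|\partial_\theta x_j|^2\,d^2\theta ,
\end{equation}
so that $E(1,h)\le C$.

Let $|i-j|\le2m$ and $0<\delta<a$. Choose $k$ between $i$ and $j$, within $m$ of both. Let $N(y')$ be the number of $\theta\in\Omega_{a-\delta}(i,j,y)$ with $x_j=y'$. If $x'$ denotes the orbit with $x'_j=y'$, each such $\theta$ is a zero of
\[
\Delta(\theta,y')=x_k-x'_k .
\]
This function is holomorphic in $\theta$ on $O=\Omega_a(i,k,y)\cap\Omega_a(j,k,y')$.

Take a smooth cutoff $0\le\rho\le1$, supported in $(-a,a)$ and equal to one on $[-a+\delta,a-\delta]$, with $|\rho'|\le C/\delta$ and $|\rho''|\le C/\delta^2$. On $O$ put
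\[
\zeta=\rho(\im\theta)\prod_l\rho(\im x_l)\prod_l\rho(\im x'_l),
\]
where the products run over the two half-orbits. By induction along them, $\zeta$ has compact support in $O$. It equals one at the zeros being counted. Hence, unless $\Delta$ vanishes on a whole component of $O$,
\begin{equation}
2\pi N(y')\le\int\zeta\,\nabla^2\ln|\Delta|=\int\ln|\Delta|\;\nabla^2\zeta\;d^2\theta .
\label{count}
\end{equation}
Every argument of $\rho$ is harmonic in $\theta$, so only first derivatives of the orbits enter the Laplacian:
\[
|\nabla^2\zeta|\le\frac{C}{\delta^2}\Big(1+\sum_l|\partial_\theta x_l|+\sum_l|\partial_\theta x'_l|\Big)^2 .
\]
This is at most $Cn^2\delta^{-2}\Lambda^2$ pointwise. By the Cauchy--Schwarz inequality, its integral over $O$ is at most $Cn^2\delta^{-2}E(m,a)$.

We now integrate (\ref{count}) over $y'$ with a measure $\mu$, which is either area or length on the real axis. Only $|y'-y|\le Cn$, $|\im y'|<h$ contributes, and this set has measure at most $Cn$. On it $|\Delta|\le Cn$, so
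\begin{equation}
\big|\ln|\Delta|\big|\le Cn+\ln^+\!\left(\Lambda^{-3}/|\Delta|\right).
\label{log}
\end{equation}
At fixed $\theta$, two values of $y'$ with $|\Delta|<r$ lie within $2\Lambda r$ of each other. For $r\le\Lambda^{-3}$ they thus form a set of measure at most $C\Lambda r$. The last term of (\ref{log}) therefore has $\mu$-integral at most
\[
\int_0^{\Lambda^{-3}}C\Lambda r\,\frac{dr}{r}=C\Lambda^{-2}.
\]
By Fubini's theorem, this also shows that the $y'$ excluded in (\ref{count}) have measure zero. We use the integral bound on $\nabla^2\zeta$ for the first term of (\ref{log}) and the pointwise bound for the second, and obtain
\begin{equation}
\int N\,d\mu\le Cn^4\delta^{-2}E(m,a).
\label{double}
\end{equation}

When $\mu$ is area, the left side equals the integral of $|\partial_\theta x_j|^2$ over $\Omega_{a-\delta}(i,j,y)$. Thus
\[
E(2m,a-\delta)\le Cn^4\delta^{-2}E(m,a).
\]
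When $\mu$ is length and $y=0$, the left side bounds the total variation of $x_j$ over real $\theta$. Put $K=\lceil\log_2n\rceil$ and $\delta=h/(2K)$. Applying the first statement $K-1$ times and the second once gives
\[
V_n\le C\,(Cn^{2s+4}K^2)^K,
\]
which implies (\ref{var}).

\paragraph*{Periodic approximations and the finite-time current.--}
Trajectories of (\ref{model}) do not cross, and their integer translates are trajectories. Displacements over a given time interval therefore depend on the starting point by less than one. Every trajectory thus satisfies
\begin{equation}
|x(j+n)-x(j)-u(\theta+j\alpha)|\le2
\label{block}
\end{equation}
for all integers $j$. Let $\langle u\rangle$ be the mean of $u$. For each fraction admitted in (\ref{Q}), the Denjoy--Koksma inequality \cite{her79} states that
\[
\Big|\sum_{j=0}^{q-1}u(\theta+j\alpha)-q\langle u\rangle\Big|\le V_n .
\]
Sum (\ref{block}) over $0\le j<\lfloor T\rfloor$. The increments of $x$ add up to $n[x(T)-x(0)]+O(n^2)$. Splitting the sum of $u$ into blocks of length $q$ and a remainder, we find
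\begin{equation}
\left|v_T-\frac{\langle u\rangle}{n}\right|\le C\left[\frac1n+\frac nT+\left(\frac1q+\frac qT\right)\frac{V_n}{n}\right].
\label{master}
\end{equation}

We may assume that $Q$ is large. Choose the fraction that attains (\ref{Q}), and take $n=\lfloor\exp(c_s\sqrt{\ln Q})\rfloor$. Then $V_n\le CQ$ and $n^2\le CT$, so the right side of (\ref{master}) is at most $C/n$. For irrational $\alpha$, equidistribution and (\ref{block}) give $|v-\langle u\rangle/n|\le2/n$, and (\ref{upper}) follows.

If (\ref{sym}) holds, $-x(t+d_1)$ is a trajectory with phase $\theta'=\theta+\alpha d_1-d_2$. Hence $|u(\theta)+u(\theta')|\le C$, and $|\langle u\rangle|\le C$ for every real $\alpha$. Inserting this in (\ref{master}) completes the proof of Theorem 1.

\paragraph*{Short pulse sequences with high harmonics.--}
We turn to Theorem 2 and fix $s>2$. The first step is to show that $L$ elementary pulses can respond periodically to a control variable over $\exp(c\ln^2L)$ periods. We borrow the use of commutators as logical gates from Barrington \cite{bar}, and an argument with small supports from Higman and Epstein \cite{eps}.

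All maps below are increasing maps of the $x$ axis that commute with $\tau:x\mapsto x+1$. Products are compositions, $[a,b]=aba^{-1}b^{-1}$, and $\bar g(x)=-g(-x)$ is the reflection of $g$. An arc is a closed arc of $\mathbb R/\mathbb Z$ other than the whole circle. A map is supported in an arc if it is the identity outside that arc.

In the coordinate $z=\tan\pi x$, let $X^t$ and $A_\lambda$ be the maps $z\mapsto z+t$ and $z\mapsto\lambda z$, lifted so that they have fixed points. Put $R:x\mapsto x+\frac12$ and $Y^t=R^{-1}X^{-t}R$. The $X^t$ and $Y^t$ generate the connected group $\mathcal M$ of lifted M\"obius maps, which contains $R$ and $\tau$. Matrix multiplication gives
\begin{equation}
A_{\lambda^2}=Y^{1/\lambda-1}X^1Y^{\lambda-1}X^{-1/\lambda},\quad [A_2,X^t]=X^t .
\label{mob}
\end{equation}

Fix a $\Gs$ diffeomorphism $e$ of the $z$ axis with $e(z)=z$ for $z\le1$ and $e(z)=2z$ for $z\ge2$. Let $e_\lambda(z)=\lambda e(z/\lambda)$. The map $\gamma_\lambda=e_{2\lambda}^{-1}e_\lambda$ equals $A_\lambda\gamma_1A_\lambda^{-1}$ and is supported in $\lambda\le z\le4\lambda$. Let $S$ consist of the identity, $\gamma_1$, two further $\Gs$ diffeomorphisms $k_1,k_2$ supported in arcs and specified below, and all maps obtained from these by inversion and reflection.

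A \emph{pulse} is a map $g^{-1}X^tg$. Its \emph{type} $g$ belongs to the finite set $S\cup RS$, and $t$ is its \emph{strength}. A pulse has a fixed point, so it moves $x$ by less than one. Pulses generate a group $\Gamma$, which is also generated by the groups $g^{-1}\mathcal Mg$ with $g\in S$. By (\ref{mob}), every pulse is a commutator in $\Gamma$.

Let $K$ be large, and set
\[
m=2^K,\qquad \varepsilon=m^{-K}.
\]
A \emph{short word} is a product of $O(5^K)$ pulses whose strengths are affine functions of some inputs $\xi\in[0,1/\varepsilon)$, with coefficients bounded by $e^{CK^2}$. An input is \emph{off} if $\{\xi\}\in[\varepsilon,\frac12-\varepsilon]$ and \emph{on} if $\{\xi\}\in[\frac12+\varepsilon,1-\varepsilon]$. A \emph{switch} for $B\in\Gamma$ is a short word $\Sigma_B(\xi)$, given for each large $K$, with two properties. It equals $\id$ when $\xi$ is off and $B$ when $\xi$ is on, and it depends only on $\{\xi\}$ when $\|\xi\|\ge\varepsilon$. We construct switches and gates in four steps.

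(i) \emph{A step in position.} Let $\kappa$ and $Z\ge8\kappa$ be integer powers of two. By (\ref{mob}),
\[
\gamma_\lambda\gamma_{4Z}^{-1}=A_\lambda\,(\gamma_1A_{4Z/\lambda}\gamma_1^{-1})\,A_{4Z}^{-1}
\]
is a product of twelve pulses. Let $P$ be the product of these maps over $\lambda=Z/2,\dots,2\kappa,\kappa$. On $z\le4Z$ it telescopes to $e_Z^{-1}e_\kappa$. Hence $P(z)=z$ for $z\le\kappa$, and $P(z)=2z$ for $2\kappa\le z\le Z/2$. The map $J_\kappa=[X^\kappa,P]$ uses $O(\ln(Z/\kappa))$ pulses and satisfies
\begin{equation}
J_\kappa(z)=\begin{cases}z,&z\le\kappa,\\ z-\kappa,&6\kappa\le z\le Z.\end{cases}
\label{cut}
\end{equation}

(ii) \emph{Frequency multiplication.} Take $\kappa=\varepsilon^3$ and $Z=\varepsilon^{-2}$. Apply $X^jJ_\kappa X^{-j}$ successively for $j=m-1,\dots,1$, and then apply $A_{1/(1-\kappa)}$. The result $\Upsilon$ uses $O(mK^2)$ pulses. For $0\le z\le m$ and $\|z\|\ge9\kappa$,
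\[
\Upsilon(z)=\frac{z-\kappa\lfloor z\rfloor}{1-\kappa}=z+\frac{\kappa\{z\}}{1-\kappa}.
\]
Say that $W$ \emph{carries} $t$ if $W(z)=z+t$ for $|z|\le50$. Suppose that $W$ carries $t\in[0,m]$ with $\|t\|\ge10\kappa$. Then $W^{-1}\Upsilon W(z)=(z+\kappa\{t\})/(1-\kappa)$ for $|z|\le\kappa$, so
\begin{equation}
W'=A_{m(1-\kappa)/\kappa}\,W^{-1}\Upsilon W\,A_{\kappa/m}
\label{mult}
\end{equation}
carries $m\{t\}$. This operation multiplies the frequency by $m$ while using only two copies of $W$.

Start from $X^{m\varepsilon\xi}$ with $\|\xi\|\ge\varepsilon$. After $k$ applications of (\ref{mult}), the word carries $t_k=m\{m^k\varepsilon\xi\}$. The hypothesis holds for every $k<K$, because $\|t_k\|\ge m^{k+1-K}\|\xi\|\ge\varepsilon^2$. At $k=K$ the word carries $m\{\xi\}$ and has $O(4^KK^2)$ pulses. Conjugating by a dilation and composing with a translation, we obtain a short word $W(\xi)$ that carries $t=50(\{\xi\}-\frac12)/\varepsilon$.

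(iii) \emph{Switches.} Let $a,b\in\Gamma$ be supported in $|z|\le1$, and put $G=W^{-1}J_4W$, still with $Z=\varepsilon^{-2}$. The map $J_4$ moves points $z\le Z$ by at most $20$, so $G$ agrees with $X^{-t}J_4X^t$ on $|z|\le1$. Thus $GbG^{-1}$ depends only on $\{\xi\}$. By (\ref{cut}), it equals $b$ when $\xi$ is off and is supported in $[-5,-3]$ when $\xi$ is on. Therefore
\[
[a,GbG^{-1}]^{-1}\,[a,b]
\]
is a switch for $[a,b]$.

The maps that have switches form a normal subgroup $\mathcal N$ of $\Gamma$. By M\"obius conjugation, it contains $[a,b]$ whenever $a,b\in\Gamma$ are supported in a common arc. We claim that $\mathcal M\subset\mathcal N$.

Let $a_1$ be the map $P$ with $\kappa=1$ and $Z=8$, and put $a_2=a_1^{-1}A_2$. Each $a_i$ is supported in an arc $U_i$. Fix a small $t\ne0$, and choose the map $k_i\in S$ to agree with $X^t$ on $U_i$ and to be supported in a slightly larger arc. Let $G_i\in\mathcal M$ send that larger arc into its complement. Then $[k_i,G_i]$ belongs to $\Gamma$, agrees with $X^t$ on $U_i$, and is supported in an arc containing $U_i$.

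It follows that $X^t$ commutes modulo $\mathcal N$ with $a_1$ and $a_2$, and hence with $A_2=a_1a_2$. By (\ref{mob}), $X^t\in\mathcal N$. Conjugation and inversion now give every $X^{t'}$ and $Y^{t'}$, which proves the claim.

(iv) \emph{Gates.} Every $B\in\Gamma$ is a product of conjugates of $X^{\pm1}$. Indeed, these products form a normal subgroup containing $\mathcal M$. The quotient is generated by the maps $[g^{-1},G]$ with $g\in S$ and $G\in\mathcal M$ near the identity. Such maps are supported in arcs, and M\"obius conjugation makes any two supports disjoint. The quotient is therefore abelian. It is trivial, because $\Gamma$ is generated by commutators.

In such a product for $B$, replace $X^1$ by
\[
\big[\Sigma_{A_2}(\xi_3),\big[\Sigma_{A_2}(\xi_2),[\Sigma_{A_2}(\xi_1),\Sigma_{X^1}(\xi_0)]\big]\big].
\]
This gives a short word $\Theta_B(\xi_0,\xi_1,\xi_2,\xi_3)$. By (\ref{mob}), it equals $B$ if all four inputs are on. It equals $\id$ if any input is off, whatever the others are.

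\paragraph*{A slow pumping cycle.--}
Write $A=A_{1/2}$, and form a list $B_0,\dots,B_{r-1}$ as follows. Its first half consists of the triples $(B,\id,B^{-1})$ for $B=\tau$ and for $B=g^{-1}Ag$, with $g$ running over all pulse types. Its second half is the reflection of the first. Let $\Theta_i=\Theta_{B_i}$ in the first half, and use the reflected words in the second.

Given a positive integer $M$, we define a cycle $\Psi(\xi)$ that applies each $B_i$ in turn $M$ times. Slot $i$ is the set of $\xi$ with $iM\le\xi<(i+1)M$ modulo $rM$. Put $\Psi(0)=\id$. For an integer $j$ in slot $i$, put
\[
\Psi(j+y)=\begin{cases}\Psi(j),&0\le y\le\frac14,\\
\Theta_i(y,\frac34,\frac34,\frac34)\Psi(j),&\frac14\le y\le\frac34,\\
B_i\Psi(j),&\frac34\le y\le1.\end{cases}
\]
Then $\Psi(\xi+rM/2)=\overline{\Psi(\xi)}$, so $\Psi$ has period $rM$. On the middle slot of each triple, $\Psi=B^M$. In particular, it equals $\tau^M$ on one slot and $\tau^{-M}$ on another.

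However large $M$ is, the increments of $\Psi$ are short words. For $2rM\le\xi\le1/(2\varepsilon)$ and $|\xi'-\xi|\le1/20$,
\begin{equation}
\Psi(\xi')\Psi(\xi)^{-1}=\prod_{i=0}^{r-1}\Theta_i(\xi',\boldsymbol\xi_i)\,\Theta_i(\xi,\boldsymbol\xi_i)^{-1},
\label{incr}
\end{equation}
where the last three inputs are
\[
\boldsymbol\xi_i=\left(\xi+\frac14,\ \frac{\xi}{rM}-\frac ir+\frac12,\ \frac{\xi}{rM}-\frac{i+1}{r}\right).
\]
There are three cases to check. If $\|\xi\|\le\frac18$, the input $\xi+\frac14$ is off and both sides are the identity. If $\|\xi-\frac12\|\le\frac18$, each entry of $\boldsymbol\xi_i$ is either on or off, and all three are on exactly when $\xi$ lies in slot $i$. Equation (\ref{incr}) then follows from the definition of $\Psi$. In the remaining case $\xi$ and $\xi'$ are both on or both off, and both sides are again the identity.

\paragraph*{Slowly decaying currents at Roth-type ratios.--}
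We now build the map $F_\theta:x(0)\mapsto x(1)$ by successive conjugations, in the manner of Anosov and Katok \cite{ak}. Pulses are applied at phases where a strong contraction makes them exponentially cheap. A related mechanism, with the same threshold $s=2$, produces discontinuous Lyapunov exponents for linear cocycles \cite{wy,gwyz}.

Fix $\sigma\in(1,s-1)$ and $0<\eta<1/8$ such that
\begin{equation}
(1+4\eta)/(s-\sigma)<1-\eta .
\label{eta}
\end{equation}
A \emph{stage of size $n$} is a family of maps $H_\theta$, $\theta\in\mathbb R/\mathbb Z$, with the following properties:

(a) $H_{\theta+1/2}=\bar H_\theta$ and $|H_\theta(x)-x|\le n^2$.

(b) For some $D\ge n^{1-\eta}$ and each type $g$, there is a \emph{window} $I_g$ of phases, of length $1/(4rn)$, on which $H_\theta=A^Dg$.

The dynamics of the stage is $F_\theta=H_{\theta+\alpha}H_\theta^{-1}$. To obtain a first stage, take $n$ large and choose disjoint windows in $(0,\frac12)$. Near $I_g$, let $H_\theta$ be a convex combination of $\id$ and $A^ng$, weighted by a $\Gs$ bump equal to one on $I_g$. Put $H_\theta=\id$ on the rest of $[0,\frac12]$, and extend by reflection. The resulting dynamics $F^0_\theta(x)$ is $\Gs$ in $(\theta,x)$, since this class is closed under composition and inversion.

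From a stage of large size $n$ we next construct one of size $q=\exp[\Theta(\ln^2n)]$. Below, $o(1)$ refers to $n\to\infty$. The Roth condition implies $q_{k+1}=q_k^{1+o(1)}$, so every orbit segment of the rotation of length $n^{1+o(1)}$ meets the middle half of each window.

Take $K=\lfloor\eta\log_5n\rfloor$. The word (\ref{incr}) then has $L\le Cn^\eta$ pulses. Let $g_1,\dots,g_L$ be their types in order of application. Put
\[
N=\lfloor n^{1+2\eta}\rfloor,\qquad \ell=n^{-1-4\eta},\qquad I=[0,\ell].
\]
We can choose times $0\le j_1<\dots<j_L<N$ with $I+j_i\alpha\subset I_{g_i}$. We call the arcs $I+j\alpha$, $0\le j\le N$, and their translates by $\frac12$ the \emph{levels}. Since $\|2j\alpha\|\ge n^{-1-3\eta}$ for $1\le j\le N$, the levels are separated by gaps longer than $\ell$.

Choose a convergent $p/q$ of $\alpha$ with $q$ odd and $\varepsilon^{-1/8}\le q\le\varepsilon^{-1/4}$. This is possible because consecutive denominators are coprime. Put $\delta=q\alpha-p$ and $M=\lfloor\ell^2/|\delta|\rfloor$. Then
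\begin{equation}
\ln q\ge c\ln^2n,\quad |\delta|=q^{-1+o(1)},\quad M=q^{1+o(1)} .
\label{scales}
\end{equation}

By rescaling fixed $\mathcal G^\sigma$ bumps, choose $\chi_0\ge0$ and $\beta$ supported in $I$, with $\int\chi_0=\frac12$ and $\beta=1$ on the support of $\chi_0$. Let $\chi(\theta)=\chi_0(\theta)+\chi_0(\theta+\frac12)$. Fourier series give a solution of
\[
\nu(\theta+\alpha)-\nu(\theta)=\chi(\theta)-1
\]
with period $\frac12$ and $\sup|\nu^{(j)}|\le C\sup|\chi^{(j+3)}|$ for all $j\ge0$. In particular, $\delta\nu$ and $\delta\nu'$ are $o(1)$. We use the slow phase
\[
\xi(\theta)=rM\,[\,q\theta+\delta\nu(\theta)+3\,].
\]
Modulo $rM$, it satisfies $\xi(\theta+\frac12)=\xi(\theta)+rM/2$ and
\begin{equation}
\xi(\theta+\alpha)=\xi(\theta)+rM\delta\chi(\theta).
\label{clock}
\end{equation}
Along an orbit it therefore moves only at visits to $I$ or $I+\frac12$, and by at most $C\ell\le1/20$ each time.

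For $\theta\in I$ we have $2rM\le\xi(\theta)\le q^3\le1/(2\varepsilon)$. Thus (\ref{incr}) applies with $\xi=\xi(\theta)$ and $\xi'=\xi+rM\delta\chi(\theta)$. Multiply every strength in that word by $\beta(\theta)$, and call the results $t_1(\theta),\dots,t_L(\theta)$. Equation (\ref{incr}) still holds, because where $\beta\ne1$ we have $\xi'=\xi$ and the word cancels pulse by pulse.

Put $h_\theta=\Psi(\xi(\theta))$ off the levels. For $\theta\in I$ and $0\le j\le N$, let $h_{\theta+j\alpha}$ be $\Psi(\xi(\theta))$ followed by those pulses with $j_i<j$. On the translated levels use the reflected maps. By (\ref{incr}) and (\ref{clock}), this definition agrees with $\Psi\circ\xi$ at $j=0$ and $j=N$. Hence $h_{\theta+\alpha}h_\theta^{-1}$ is the $i$th pulse on $I+j_i\alpha$, its reflection on the translate, and the identity elsewhere.

The new stage is $H'_\theta=H_\theta h_\theta$. On the window $I_g$,
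\[
H_\theta\,(g^{-1}X^tg)\,H_\theta^{-1}=A^DX^tA^{-D}=X^{2^{-D}t}.
\]
The new dynamics is therefore
\begin{equation}
F'_\theta=F_\theta X^{w(\theta)} .
\label{kick}
\end{equation}
Here $w(\theta+j_i\alpha)=2^{-D}t_i(\theta)$ for $\theta\in I$, $w(\theta+\frac12)=-w(\theta)$, and $w=0$ elsewhere. The strengths obey $|t_i^{(j)}|\le e^{CK^2}(C/\ell)^jj!^\sigma$. By (\ref{eta}), for large $n$,
\begin{equation}
\sup_{j,\theta}\frac{|w^{(j)}(\theta)|}{j!^s}\le2^{-D}\exp\left(CK^2+C\ell^{-1/(s-\sigma)}\right)\le\frac1n .
\label{small}
\end{equation}

We check that $H'$ is a stage of size $q$. It is symmetric, and it moves points by at most $n^2+M+2L\le q^2$. Each old window $I_g$ contains an arc of length $\ell$ that misses the levels. On that arc $d\xi/d\theta=rMq[1+o(1)]$, and $q\ell\to\infty$. The arc thus contains a new window, of length $1/(4rq)$, on which $\Psi=g^{-1}A^Mg$. There $H'_\theta=A^{D+M}g$, and $D+M\ge q^{1-\eta}$ by (\ref{scales}).

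We iterate this construction. By (\ref{small}), the corrections $w$ sum to a $\Gs$ function $w_\infty$. The limit $F^\infty_\theta=F^0_\theta X^{w_\infty(\theta)}$ is $\Gs$ and satisfies $F^\infty_{\theta+1/2}=\overline{F^\infty_\theta}$.

To obtain a force, take a $\Gs$ function $\rho(t)$ that increases from $0$ to $1$ on $[0,1]$ and is constant near both ends. The maps $\mathcal F_{t,\theta}=\id+\rho(t)(F^\infty_\theta-\id)$ are diffeomorphisms. For $0\le t\le1$, set
\[
f(x,t,\alpha t+\theta)=(\partial_t\mathcal F_{t,\theta})\big(\mathcal F_{t,\theta}^{-1}(x)\big),
\]
and extend $f$ periodically in its second argument. This force is $\Gs$, satisfies (\ref{sym}) with $(d_1,d_2)=(0,\frac12)$, and has unit-time map $F^\infty_\theta$.

It remains to estimate the current. Fix any trajectory and any step $n\to q$ of the construction, and let $T_*=\lceil2/|\delta|\rceil$. All later corrections are supported in the new windows and their translates. By the Denjoy--Koksma inequality, the phase visits these at most $C(T_*/q+1)=q^{o(1)}$ times before $T_*$. At each visit the later corrections together move $x$ by less than one. Since trajectories do not cross,
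\[
|x(j)-H'_{\theta+j\alpha}(y)|\le q^{o(1)},\qquad 0\le j\le T_*,
\]
where $y$ is fixed by $H'_\theta(y)=x(0)$.

During this time $\xi(\theta+j\alpha)$ makes a full turn modulo $rM$, in steps of at most $1/20$. It therefore passes near the centers of the two slots on which $\Psi=\tau^{\pm M}$. At those times $H'_{\theta+j\alpha}(y)=y\pm M+O(n^2)$. At one of them, say $T$, we must have $|x(T)-x(0)|\ge M/2$. Hence
\begin{equation}
|v_T|\ge\frac{M}{2T_*}\ge\frac{\ell^2}{10}\ge n^{-3}.
\end{equation}
The speed is bounded, so $T\ge cM$, and (\ref{scales}) gives $\ln T\ge c\ln^2n$. This proves (\ref{lower}) and Theorem 2.

\paragraph*{Conclusions.--}
We have obtained a rigorous, system-independent condition for quasiperiodic response in finite time. The current of a symmetric overdamped system is at most $C\epsilon$ as soon as some convergent $p/q$ has both $q$ and $T/q$ larger than $\exp[c_s^{-2}\ln^2(1/\epsilon)]$. This holds for arbitrary analytic or Gevrey potentials and drives, at any amplitude. For $s>2$ and Roth-type ratios, the resulting law $\exp(-c\sqrt{\ln T})$ is optimal up to the constant. Even the golden ratio cannot ensure a power-law decay on the basis of symmetry alone.

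The systems that attain the bound have modulated, nonanalytic potentials, so they do not conflict with the simulations of the sinusoidal model in Ref.~\cite{ccr}. Whether the bound is also attained for $1\le s\le2$, or with a static potential, is not settled here.

\end{document}
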